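# Cycles of length divisible by $m$ have the edge-Erdős–Pósa property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all positive integers $m$ and $k$, every graph contains $k$ edge-disjoint cycles of length divisible by $m$, or a set of at most $f(m,k)$ edges that meets all such cycles. This is the edge version of a theorem of Thomassen from 1988. It was previously known only for $m\le 2$.

## 1 Introduction

Erdős and Pósa [7] showed that a graph without $k$ disjoint cycles has $O(k\log k)$ vertices that meet all its cycles. Thomassen found that such a duality survives a divisibility constraint.

**Theorem 1** (Thomassen [13]). *Every graph contains $k$ disjoint cycles of length divisible by $m$, or a set of at most $g(m,k)$ vertices that meets all such cycles. Moreover, graphs without such a cycle have treewidth at most some $w=w(m)\ge1$.*

In the usual terminology, these cycles have the *Erdős–Pósa property*. If we pack edge-disjoint subgraphs and cover by edges instead, we speak of the *edge-Erdős–Pósa property*. Cycles have it, as do even cycles [4], long cycles [5] and $K_4$-subdivisions [3]. The following question is listed as open by Bruhn, Heinlein and Joos [4], and is mentioned in passing in [3].

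**Question 2.** *Do the cycles of length divisible by $m$ have the edge-Erdős–Pósa property?*

We show that they do, whatever the modulus.

**Theorem 3.** *For all positive integers $m$ and $k$ there is a number $f(m,k)$ such that every graph contains $k$ edge-disjoint cycles of length divisible by $m$, or a set of at most $f(m,k)$ edges that meets all such cycles.*

Related results might have suggested the opposite answer. Even $A$-paths have the vertex property but not the edge property [4]. Bruhn [2] showed that $A$-cycles of length divisible by $m$ have the edge property for $m=2$ and lose it for every $m>2$. Subdivisions of long ladders fail to have it even in graphs of bounded treewidth, because of the *condensed walls* of [6]. There, one thin path uses up all the edges by which other paths could cross it.

We build on two ideas of Bruhn and Heinlein [3]. The first is their reduction to graphs in which a single vertex meets all target subgraphs. The second is their *hit-or-miss set*: a small edge set such that each way of traversing a part of the graph is either destroyed or available $k$ times. Condensed walls rule out such sets in general. We therefore allow a traversal to be exchanged for a different one that also completes the cycle.

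This relaxation is in the spirit of the representative sets of Bodlaender, Cygan, Kratsch and Nederlof [1], and the basic exchange is Kotzig's switching of transitions [11]. The series-parallel structure used in [3] is replaced by the linked decompositions of Geelen, Gerards and Whittle [8].

For vertex-disjoint cycles of length $\ell$ modulo $m$, the picture has been completed by Gollin, Hendrey, Kwon, Oum and Yoo [9]. On the edge side, McCarty, McFarland and Wollan [12] recently proved a duality for closed trails through a fixed vertex in group-labelled graphs. Their trails may repeat vertices, and their labels avoid a subgroup, so that result does not apply here.

## 2 Preliminaries

We fix $m$ and $k$. Lengths $\ell(\cdot)$ are taken in $\mathbb Z_m$, and a *zero cycle* is a cycle of length $0$. *Bounded* means bounded in terms of $m$ and $k$. Auxiliary graphs may have parallel edges.

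We use two simple facts. Among any $m$ elements of $\mathbb Z_m$, some non-empty subfamily has sum $0$. Moreover:

> **Switching.** If two disjoint subpaths with ends $a,b$ and $c,d$ are removed from a cycle, then one of the pairings $\{ac,bd\}$, $\{ad,bc\}$ closes the remainder to a single cycle.

Given disjoint sets $A,B$ of $p$ vertices each, a *full linkage* from $A$ to $B$ consists of $p$ disjoint $A$–$B$-paths, its *strands*. The next lemma is a standard fact about multiroute flows; compare [10].

**Lemma 4.** *Let a digraph have arc capacities in $\mathbb N\cup\{\infty\}$, and let $n\ge1$. Either there are $n$ directed full linkages from $A$ to $B$ that together respect the capacities, or there is a vertex partition $S,Z,T$ with $A\subseteq S\cup Z$ and $B\subseteq T\cup Z$ such that $n|Z|$ plus the capacity of the arcs from $S$ to $T$ is less than $pn$.*

*Proof.* Give each vertex capacity $n$. If there is no such partition, there is an integral flow of value $pn$. It saturates $A$ and $B$, so no flow enters $A$ or leaves $B$. Form a bipartite multigraph with vertices $v^+$ for $v\notin B$ and $v^-$ for $v\notin A$. Insert an edge $u^+v^-$ for each unit of flow on $uv$, and enough edges $v^+v^-$ to make it $n$-regular. By Kőnig's theorem it splits into $n$ perfect matchings, each of which contains a full linkage. ∎

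### 2.1 Corridors

A *corridor* of width $p$ with *apex set* $Y$ consists of edge-disjoint graphs $G_1,\dots,G_n$, its *layers*, and disjoint $p$-sets $B_0,\dots,B_n$ outside $Y$, such that:

- each $G_i-Y$ contains a full linkage from $B_{i-1}$ to $B_i$;
- a vertex of $B_i$ lies in no layers other than $G_i$ and $G_{i+1}$, and every other vertex outside $Y$ lies in only one layer.

To *shrink* a corridor is to pass to a subsequence of the $B_i$, merging the layers between consecutive ones and discarding those outside. A corridor is *narrow* if $p=0$, or if $p\in\{1,2\}$ and each $G_i-Y$ is connected.

**Lemma 5.** *Let a corridor of width $p$ have no zero cycle outside $Y$. If it has sufficiently many layers in terms of $m,p,n$, it can be shrunk to a corridor with $n$ layers that is the edge-disjoint union of at most $p+1$ narrow corridors, meeting only in $Y$.*

*Proof.* Concatenate full linkages of the layers to $p$ strands. By Ramsey's theorem we may shrink so that the components of $G_i-Y$ partition the strands in the same way for all $i$. Each class, with its components and their edges to $Y$, gives a corridor. What remains is a corridor of width $0$.

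Suppose a class has three or more strands. Then each layer has strands $R_1,R_2,R_3$ with an $R_1$–$R_2$-path and an $R_2$–$R_3$-path that otherwise avoid all strands. Call these rungs of the first and second kind. Choose $4m$ pairwise non-consecutive layers with the same three strands, in which the rungs of each kind agree in length and in the positions modulo $m$ of their ends.

From these layers take, in this order, one rung of the first kind, one of the second, $2m-2$ of the first, $2m-1$ of the second, and one of the first. They form a cycle with subpaths of the strands, as follows. The first rung starts two paths, on $R_1$ and $R_2$. The second path moves to $R_3$. The first alternates between $R_1$ and $R_2$ and returns to $R_1$. The second then alternates between $R_3$ and $R_2$ and ends on $R_2$, and the last rung joins them.

Each kind of rung occurs $2m$ times. All subpaths of strands have length $0$, except the first and last on $R_2$, whose lengths cancel. This is a zero cycle, a contradiction. ∎

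### 2.2 Linked decompositions

Give the vertices of a graph positive integer capacities. The *boundary* of an edge set $Q$ consists of the vertices incident with edges both in and outside $Q$. Its total capacity $\lambda(Q)$ is a symmetric submodular function.

A *branch decomposition* is a subcubic tree whose leaves are the edges of the graph. Each tree edge splits these into two sets, and so has a boundary and a *width* $\lambda$. A graph of treewidth at most $t\ge1$ has a branch decomposition with boundaries of size at most $t+1$. The decomposition is *linked* if, for any two tree edges $f,g$, the least width on the tree path from $f$ to $g$ equals the least $\lambda(Q)$ over the sets $Q$ that contain all leaves beyond $f$ and none beyond $g$.

**Theorem 6** (Geelen, Gerards and Whittle [8, Theorem 2.1]). *If an integer-valued symmetric submodular function has a branch decomposition with all widths at most $\theta$, it has a linked one with all widths at most $\theta$.*

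The *stretch* between $f$ and $g$ is the component incident with both after they are deleted from the tree. A sequence of edges along a tree path is *level* if they have equal width and no edge of the path between them has smaller width.

**Lemma 7.** *For all $\theta,n$ there is $n'$ such that the following hold.*

*(i) If at least $n'$ gaps between consecutive terms are marked in a sequence of integers from $[0,\theta]$, then there are $n+1$ equal terms with no smaller term between them and with a marked gap between any two.*

*(ii) In a linked decomposition with widths at most $\theta$, every level sequence of $n'$ edges has a subsequence $f_0,\dots,f_n$ whose boundaries $D_i$ pairwise intersect in the same set $Y$, and for which there is a family of $D_0$–$D_n$-paths avoiding $Y$ such that:*

- *the family respects the vertex capacities and saturates each vertex of each $D_i\setminus Y$;*
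- *each path meets each $D_i$ exactly once, and runs from $D_{i-1}$ to $D_i$ in the stretch between $f_{i-1}$ and $f_i$;*
- *two paths that share their vertex in one $D_i$ do so in all.*

*Proof.* (i) The terms of least value cut the sequence into intervals. If at least $n+2$ intervals have a marked gap, we are done. Otherwise one interval has many marked gaps, and we apply induction on the range of values.

(ii) Obtain $Y$ from the sunflower lemma, and let $\kappa$ be the common width. By linkedness and Menger's theorem, the stretch between the first and last edge contains $\kappa$ paths between their boundaries that respect the capacities. Each $D_i$ meets all these paths and has capacity $\kappa$. Hence it is saturated and meets each path once. Discard the paths through $Y$, which are trivial. Finally, keep many $D_i$ that partition the remaining paths in the same way. ∎

If all capacities are $1$, then (ii) yields a corridor with $B_i=D_i\setminus Y$.

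## 3 First reductions

We first reduce to graphs of bounded treewidth. We then derive Theorem 3 from a statement about a periodic strip, Lemma 10, whose proof occupies Sections 4–6.

### 3.1 Single vertex hitting set

**Lemma 8** (Bruhn and Heinlein [3]). *Let $\mathcal F$ have the Erdős–Pósa property with bound $g$. Suppose that every graph in which one vertex meets all subgraphs from $\mathcal F$ has $k$ edge-disjoint such subgraphs, or at most $h(k)$ edges that meet all of them. Then $\mathcal F$ has the edge-Erdős–Pósa property with bound $gh$.*

By Theorem 1, we may therefore fix a graph $G$ with a vertex $x$ such that $G-x$ has no zero cycle. In particular, $G$ has treewidth at most $w+1$.

### 3.2 Modules and hit-or-miss sets

A *part* is a graph with a specified set of *boundary* vertices. A *module* is a subgraph, possibly empty, with all degrees $1$ or $2$, whose vertices of degree $1$ lie in the boundary and whose components all meet the boundary. Suppressing its non-boundary vertices gives a multigraph on the boundary. This multigraph, together with the total length of the module, is its *blueprint*.

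Two blueprints *match* if their multigraphs together form a single cycle, up to isolated vertices, and their lengths sum to $0$. A part is *rich* if, for every blueprint $\rho$ matched by one of its modules, it has $k$ edge-disjoint modules with a common blueprint that matches $\rho$.

For $F\subseteq E(G)$, a *part of $G-F$* is a subgraph $H$ of $G-F$ whose boundary contains every vertex of $H$ incident with an edge of $G-F$ outside $H$, and contains $x$ if $x\in V(H)$. The next lemma says that rich parts yield a hit-or-miss set.

**Lemma 9.** *If $G-F$ is the edge-disjoint union of rich parts, then $F$ meets every zero cycle or $G$ has $k$ edge-disjoint zero cycles.*

*Proof.* Let $C$ be a zero cycle in $G-F$. As $C$ contains $x$, its edges in each part form a module. Go through the parts one by one. In each, replace the current module by one of $k$ edge-disjoint modules with a common blueprint that matches the rest of the cycle. The result is always a zero cycle. At the end, the $i$th modules of all parts form a zero cycle for each $i\le k$. ∎

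Let $X$ be a graph with disjoint vertex sets $A=\{a_1,\dots,a_p\}$, $B=\{b_1,\dots,b_p\}$ and $Y$. Form $X^n$ from $n$ copies of $X$ by identifying all copies of $Y$, and identifying $b_j$ in each copy with $a_j$ in the next. Its boundary consists of $Y$, the first $A$ and the last $B$.

**Lemma 10.** *There is $N=N(m,k)\ge 2$ with the following property. Assume that $p=0$, or that $p\in\{1,2\}$ and $X-Y$ is connected and has $N$ edge-disjoint full linkages from $A$ to $B$. Assume also that no $X^n-Y$ has a zero cycle. If a blueprint $\rho$ is matched by a module of $X$, then some $X^n$ has $k$ edge-disjoint modules with a common blueprint that matches $\rho$.*

### 3.3 Proof of the main theorem

Subdivide each edge of $G$ into two *halves*. Give the original vertices capacity $N$ and the new ones capacity $1$. By Theorem 6, the subdivision has a linked branch decomposition $T$ with widths at most $\theta=(w+3)N$.

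A stretch is *good* if the two tree edges that bound it form a level sequence and the following holds. There is a set $F$ of at most $t$ edges of $G$, including all edges with exactly one half in the stretch, such that the other edges with a half in the stretch form an edge-disjoint union of rich parts of $G-F$. The number $t$ is given by the next lemma.

**Lemma 11.** *There are bounded $n$ and $t$ such that, in every level sequence of $n$ edges, some two non-consecutive edges bound a good stretch.*

*Proof.* Keep every second edge and apply Lemma 7(ii). Let $F$ consist of the boundedly many edges whose subdividing vertex lies in some $D_i$. Redefine $Y$ by keeping only its original vertices, and let $B_i$ be the set of original vertices of $D_i\setminus Y$, with $|B_i|=p\le w+3$.

A path of the family that shares its vertex of one $D_i$ with another path does so in all $D_i$. Hence the $pN$ paths through $B_0$ pass through every $B_i$, and they avoid $F$. They are edge-disjoint and use each vertex at most $N$ times. Thus the edges of $G-F$ in the consecutive stretches form a corridor, and by Lemma 4 each layer has $N$ edge-disjoint full linkages.

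Shrink so that $x$ lies in no layer unless $x\in Y$, and apply Lemma 5. Each resulting narrow corridor still has $N$ edge-disjoint full linkages in every layer. Number the vertices of its sets $B_i$.

The *type* of the portion of a narrow corridor between $B_i$ and $B_j$, with boundary $B_i\cup B_j\cup Y$, records two things: whether it has a zero cycle outside $Y$, and which $k$-tuples of blueprints are realised by edge-disjoint modules. There are boundedly many types. The type of a concatenation is determined by the types of its two factors.

By Ramsey's theorem there are $h<i<j$ such that, in each narrow corridor, the three portions they determine have the same type. Let $X$ be the portion between $B_h$ and $B_i$ in one narrow corridor. Then $X^2$, and inductively every $X^n$, has the same type as $X$. So Lemma 10 applies and shows that $X$ is rich. The stretch between $f_h$ and $f_i$ is therefore good. ∎

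*Proof of Theorem 3.* Choose disjoint good stretches so that contracting each to a node gives a tree $T^*$ with as few nodes as possible.

Suppose $T^*$ has a very long path. Apply Lemma 7(i) to the widths along it, with all gaps marked. Inside a contracted stretch, the path of $T$ has no edge of smaller width than the two bounding edges. We thus obtain a long level sequence in $T$ that consists of edges of $T^*$. Lemma 11 gives a good stretch that is the union of at least two nodes of $T^*$, contrary to our choice.

As $T^*$ is subcubic, its size is therefore bounded. Let $F$ consist of the edge sets belonging to the chosen stretches and of all edges whose halves lie in different nodes of $T^*$. There are at most $\theta|E(T^*)|$ of the latter, so $|F|$ is bounded. Now $G-F$ is an edge-disjoint union of rich parts, and Lemmas 9 and 8 finish the proof. ∎

## 4 Words

We turn to Lemma 10, and fix $X$ and $\rho$ as there. Split each apex into vertices of degree $1$, called *pins*, and denote the resulting graph by $X^\circ$.

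A *letter* is a set of disjoint non-trivial paths in $X^\circ$ whose ends are pins or lie in $A\cup B$. A *through path* has one end in $A$ and one in $B$. The *left state* of a letter is the set of $j$ for which $a_j$ is an end, and the *right state* is defined likewise. A *word* is a sequence of letters in which each right state equals the next left state.

Take disjoint copies of the letters of a word and join them at their corresponding ends. Attach the multigraph of $\rho$ at the ends in the first $A$, at the ends in the last $B$, and at the pins, which are identified with their apices. The word is *valid* if the result is a single cycle, up to isolated vertices, and the total length, including that of $\rho$, is $0$. The module in Lemma 10 gives a valid word with one letter.

Since $p\le2$, we have:

> **Padding.** For any full linkage $F$, a sequence of $2m$ copies of $F$ joins each $a_j$ to $b_j$ by a path of length $0$.

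When inserting copies of $F$ into a word, we keep only the strands needed to continue the current state.

A letter $M$ is *light* if $X^\circ-E(M)$ has $k$ edge-disjoint full linkages. For $p=0$ every letter is light.

**Lemma 12.** *If there is a valid word of light letters, the conclusion of Lemma 10 holds.*

*Proof.* For each letter $M$, choose edge-disjoint full linkages $F_1,\dots,F_k$ that avoid $E(M)$, and reserve $2m(k+1)+1$ consecutive copies of $X$. The $i$th module uses $M$ in copy number $2mi+1$ and uses $F_i$ in all other copies. By padding, this has the same effect as $M$ alone. The padding also prevents two letters from meeting in a vertex of $A\cup B$ that is not an end of both. The $k$ modules are edge-disjoint and have the same blueprint. ∎

Assume from now on that $p\ge1$. Fix a set $\mathcal L$ of $N$ edge-disjoint full linkages, direct them from $A$ to $B$, and let $H$ be their union. A *directed path* always means one in $H$. The *segments* of a letter are its maximal non-trivial directed subpaths.

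A letter has *rank* $0$ or $1$ if it has that number of pins. It has rank $2$ if it consists of one path between two pins and possibly through paths. Otherwise it has rank $3$. One letter is *smaller* than another if it has lower rank, or equal rank and fewer segments. A letter of a valid word is *reducible* if it can be replaced by a sequence of smaller letters so that the word stays valid.

**Lemma 13.** *If $N$ is large enough, every letter of a valid word is light or reducible.*

*Proof of Lemma 10.* An element of a well-ordered set cannot be replaced by finitely many smaller ones indefinitely. So some valid word has no reducible letter. Apply Lemmas 13 and 12. ∎

### 4.1 Spreading a letter

An *ear* of a full linkage $F$ is a path whose ends are pins or lie on distinct strands, and which otherwise avoids $F$. Start with some strands *occupied*, and take a sequence of ears. Each ear switches the strands on which it ends from occupied to free, or from free to occupied.

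The *spread* of the sequence has one letter for each ear. That letter consists of the ear, the strands that remain occupied, the initial part of each strand it frees, and the final part of each strand it occupies. Between consecutive letters we insert $2m-1$ copies of $F$.

By padding, a strand occupied from its vertex $z$ until it is freed at $z'$ contributes the position of $z'$ minus the position of $z$ to the length. Here $z$ is the first vertex if the strand is occupied initially, and $z'$ is the last if it is never freed. All letters of a spread have rank at most $2$.

**Lemma 14.** *Every letter $M$ of rank $3$ in a valid word is reducible.*

*Proof.* Choose a full linkage $F$ with as few edges outside $M$ as possible. Cut $M$ at its vertices on $F$, and consider the pieces that are not edges of $F$.

No piece has both ends on one strand. Otherwise we could reroute the strand along it, and the discarded subpath would have an edge outside $M$, since $M$ has no cycle. So all pieces are ears.

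Write $E\to E'$ if an end of $E$ strictly precedes an end of $E'$ on a strand. If a directed cycle of this relation has two arcs arising from the same strand, it can be shortened. A shortest cycle would therefore consist of two ears that occur in opposite orders on the two strands. Rerouting both strands along these ears would again improve $F$.

Hence the ears can be ordered consistently with all strands. Their spread, starting from the left state of $M$, joins the same ends as $M$ and has the same length. ∎

## 5 Finding a crossing

Let $M$ be a letter of rank at most $2$ in a valid word, and assume that it is not light. We show that $M$, unless it is reducible, runs along something like a layer of a condensed wall.

Fix a sufficiently large constant $c=c(m)\ge4$. A subpath of $M$ is *long* if it contains more than $c$ segments. A letter is *cheap* if, for some long subpath $W$, it splits into at most $c$ paths, each of which is directed, or edge-disjoint from $H$, or a subpath of $M$ edge-disjoint from $W$. A cheap letter has fewer segments than $M$: it loses more than $c$, and each of its paths accounts for at most one new segment. All letters declared cheap below split into $O(m)$ such paths, and this determines $c$.

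A *crossing* of $M$ consists of the following.

- A subpath of $M$ from $u$ to $v$, the *lane*, with vertices $u=f_1,g_1,g_2,f_2,g_3,g_4,f_3=v$ in this order. Its subpaths between two $f_i$, or between two $g_i$, have length $0$. Let $\delta$ be the length from $f_1$ to $g_1$.
- Two disjoint *hubs* off the lane: a vertex $y'$, and a vertex or subpath of $M$, denoted $y$.
- Seven *spokes*: paths of length $s$ from the $f_i$ to $y$, and paths of length $s'$ from the $g_i$ to $y'$. Their inner vertices avoid $M$, the hubs and the other spokes. If $y$ is a path, its spokes end in its two ends and in an inner vertex, at mutual distances $0$.
- A full linkage $L$ that passes from $y$ to $y'$ along the spokes at $f_2$ and $g_3$ and the lane between them. Otherwise it avoids the lane and the inner vertices of the spokes. If $y$ is a path, $L$ meets it in a single subpath, which it enters along $M$.

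From the union of $M$, $L$ and the spokes we form a graph $U$. Contract $y$ to a vertex, replace the lane by an edge $uv$ of length $0$, and replace the spokes by five edges that complete a $K_4$ on $u,v,y,y'$.

The edges $uy$ and $vy$ stand for the spokes at $f_1$ and $f_3$. The edges $uy'$ and $vy'$ stand for the routes via $g_1$ and $g_4$. The edge $yy'$ stands for the route via $f_2$ and, at our choice, $g_3$ or $g_2$. Thus
$$\ell(uy)=\ell(vy)=s,\qquad \ell(uy')=s'+\delta,\qquad \ell(vy')=s'-\delta,\qquad \ell(yy')=s+s'\pm\delta .$$

We regard $M$ and $L$ as subgraphs of $U$. Then $M$ contains $uv$, while $L$ contains $yy'$ and avoids $u$ and $v$. The five routes are internally disjoint. Hence any letter of $U$ that does not combine $uv$ with another edge of the $K_4$ *lifts* to a letter of $X^\circ$ with the same ends, pairing and length.

A path or letter of $U$ is *simple* if it splits into at most $50$ subpaths of $M$, subpaths of $L$ and edges of the $K_4$.

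**Lemma 15.** *If $N$ is large enough, then $M$ is reducible or has a crossing such that every simple letter of $U-uv$ has a cheap lift.*

*Proof.* Here *many* means a number that tends to infinity with $N$. All corridors and runs of consecutive layers will have many layers.

**Marks.** As $M$ is not light, Lemma 4 applied to $H-E(M)$ gives a partition $S_0,Z_0,T_0$ with $|Z_0|<p$ and fewer than $2k$ arcs from $S_0$ to $T_0$ outside $M$. Give these arcs, and the arcs of $H$ in $M$, capacity $1$. Give all others capacity $\infty$.

Let $n$ be the largest number of directed full linkages that respect these capacities. Then $n\ge N$. Also $n$ is finite, since every full linkage has a strand avoiding $Z_0$.

Lemma 4 for $n+1$ gives a partition $S,Z,T$ with $q=p-|Z|\in\{1,2\}$. The set $\Sigma$ of arcs from $S$ to $T$ consists of at most $qn+1$ arcs, all of capacity $1$. Each of the $n$ linkages has $q$ strands that avoid $Z$ and so meet $\Sigma$. Therefore all but at most two arcs of $\Sigma$ lie on a strand that runs in $S$ before that arc and in $T$ after it. Call such an arc a *mark* if it lies in $M$, and call the strand its *helper*.

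The *surplus* of a subgraph of $H$ is its number of arcs from $S$ to $T$ minus its number from $T$ to $S$. Since $|Z|\le1$, each linkage in $\mathcal L$ has surplus at least $1$, and each directed path has surplus at most $2$. The arcs outside $M$ contribute less than $2k$. Hence at least $(N-2k)/2-2$ segments contain a mark. Keep one mark in each.

**A corridor.** The graph $X^\circ$ has treewidth at most $w$. Take a linked decomposition of bounded width, with all capacities $1$. Along some tree path, subtrees containing marks branch off at many nodes. Lemmas 7 and 5 yield, after shrinking, a narrow corridor with a mark in every layer. Let $Y'$ be its apex set.

The *interior* of a corridor, or of a layer, consists of its vertices outside $Y'$ and outside its first and last set $B_i$. All edges at interior vertices belong to the corridor.

Only boundedly many layers contain an edge of $M$ at $Y'$, or a vertex outside $Y'$ that lies in $A\cup B$ or is an end of $M$. Shrink so that there are none. The edges of $M$ in the corridor then form at most two paths, with ends in the first and last $B_i$. A path with both ends in the same $B_i$ traverses its layers twice. After shrinking again, we may thus assume that $M$ consists here of one path $P$, or two disjoint paths $P$ and $J$, running through all layers. We may also assume that each layer contains a long subpath of $P$ and a mark on $P$.

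**Shortcuts.** A *shortcut* is one of the following configurations in the interior.

1. A path that avoids $J$, consists of at most three directed paths, and meets $P$ in two layers at least four apart.
2. Two disjoint directed paths that both pass through the same ten consecutive layers.

Each shortcut lets us turn $M$ into a cheap letter with the same ends and pairing. In the first case, reroute $P$ past the long subpath of an intermediate layer. In the second, the two paths cover the sets $B_i$ concerned. If $J$ does not exist, one of them contains a shortcut of the first kind. If $J$ exists, use them in place of $P\cup J$ in one layer, or in two consecutive layers if each alone would change the pairing.

If there are shortcuts in $m$ runs with disjoint interiors, some non-empty set of these changes preserves the length, and $M$ is reducible. So we may shrink to a corridor without shortcuts.

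A *rung* is a $P$–$J$-path in the interior that consists of at most two directed paths. By Ramsey's theorem, we may assume that there is no rung at all, or that there is one in the interior of every layer. These exclusions continue to hold in the layers discarded below.

**Helpers.** Choose a mark on $P$ in each layer $i$. Follow its helper in both directions until it first leaves the interior, obtaining paths $\Lambda_i^S$ in $S$ and $\Lambda_i^T$ in $T$.

By Ramsey's theorem and shrinking, each of these two families is *local* or *travels*. Local means that each path stays in the interior of its own layer until it ends in $Y'$, always at the same vertex. Travelling means that each path passes through all later layers, or that each passes through all earlier ones.

If both families travel, there is a shortcut of the second kind. By symmetry, assume that the $\Lambda_i^T$ are local, with end $y'$. If the $\Lambda_i^S$ are local too, call their end $y''$. In that case the $i$th helper contains a $y''$–$y'$-path $\Pi_i$ in layer $i$.

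**Case 1: there is no rung.** Suppose the $\Lambda_i^S$ travel, say to later layers. Then $\Lambda_1^S$ and $\Lambda_6^S$ avoid $J$ and both meet a distant set $B_j$. Either one of them meets it on $P$, or both use its only vertex off $P$. Each possibility gives a shortcut.

So both families are local, and every $\Pi_i$ avoids $J$. Put $y=y''$. The parts of $\Pi_i$ from $y$ and from $y'$ up to $P$ will serve as spokes.

Let $L$ be the directed linkage containing the first helper. It meets the interior in boundedly many paths. If one of them meets $P$ or a spoke, it avoids $J$, as there is no rung. As there is no shortcut, it meets $P$ and the spokes only within four consecutive layers. Hence there is a run in which $L$ avoids $P$ and the inner vertices of the spokes.

In this run choose seven layers in which the spokes agree in length and in their positions on $P$ modulo $m$. Take one spoke of the required kind from each, leaving a whole layer between $g_3$ and $g_4$. Replace $\Pi_1$ in $L$ by the route for $yy'$. This gives a crossing. Lifts of letters in $U-uv$ avoid the long subpath between $g_3$ and $g_4$, so simple ones are cheap.

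**Case 2: every layer has a rung.** The part of $\Lambda_i^T$ from $y'$ up to $P\cup J$ will serve as a spoke. After shrinking, all these end on the same path $P_0\in\{P,J\}$. The lane will lie on $P_0$, the hub $y$ will lie on the other path $P_1$, and rungs will be the spokes to $y$.

Let $L$ be the directed linkage containing the first or last helper. If the $\Lambda_i^S$ travel, choose the helper that passes through the other layers. Again $L$ meets the interior in boundedly many paths. Choose a run away from the ends and extreme layers of these paths, in which $L$ has no edge at $Y'$. Since the width is two and there is no shortcut, the edges of $L$ in the run form nothing or a single *passage* through it. We modify $L$ as follows.

- If there is no passage, both families are local. Replace the $y''$–$y'$-path of the helper by one that enters the run along some $\Lambda_i^S$ and continues to $y'$.
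- If the passage lies on the strand containing $y'$, let $d$ be its end farther from $y'$ on that strand. Replace the part between $d$ and $y'$ by a path from $d$ through the run to $y'$.
- If the passage lies on the other strand, both families are local. Let that strand enter the run at $d$ and leave it at $d'$. Delete the passage and the $y''$–$y'$-path. Join $y''$ to $d'$ in the half of the run next to $d'$, and join $d$ to $y'$ in the other half.

These connections are made along $P$, $J$, the local paths and at most a few rungs. In each case we obtain a full linkage. We may let its new path to $y'$ move to $P_1$ at once and follow $P_1$ for many layers.

Among these layers, choose some whose rungs and spokes agree in length and in the positions of their ends. Take the seven spokes from them, and let $L$ reach $y'$ via $f_2$ and $g_3$. This gives a crossing. Also reserve $2m$ further such rungs between $g_3$ and $g_4$, with a whole layer between the first two.

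If $P_0=P$, lifts of letters in $U-uv$ avoid the long subpath of that layer. If $P_1=P$, a lift that runs along $y$ past this layer can instead zigzag through the $2m$ reserved rungs. This does not change its length, and it again avoids the long subpath. In both cases simple letters have cheap lifts. ∎

## 6 Resolving a crossing

Let $M$ have a crossing as in Lemma 15. To prove Lemma 13, it remains to show that $M$ is reducible. We identify letters of $U$ with their lifts.

### 6.1 Correcting lengths

Call a word *thin* if each of its letters is a single through path that is smaller than $M$. The lengths of thin words from state $\{1\}$ to state $\{1\}$ form a subgroup $\Delta_1$ of $\mathbb Z_m$. For $p=2$, let $\Delta_2$ be generated by the differences $\ell(F)-\ell(F')$, where $F,F'$ are full linkages that are smaller than $M$ and have the same pairing.

**Lemma 16.** *(i) For all $i,j$, the lengths of the thin words from $\{i\}$ to $\{j\}$ form a coset of $\Delta_1$.*

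*(ii) Every element of $\Delta_2$ is the length of a word of full linkages, all smaller than $M$, that joins each $a_j$ to $b_j$.*

*Proof.* (i) It suffices to find one thin word for all $i,j$, since we may compose with words to and from $\{1\}$. This is clear for $p=1$. For $p=2$, let $V_j$ be the set of vertices on the strands in $\mathcal L$ that start at $a_j$. A shortest $V_1$–$V_2$-path in $X-Y$ has no edge in $H$. So there is an $a_1$–$a_2$-path with at most two segments. Together with a linkage from $\mathcal L$, it provides an $a_i$–$b_j$-path with at most four segments.

(ii) For a generator, take $2m$ copies of $F'$ and replace one by $F$. Concatenate such words. ∎

Thus an error in $\Delta_r$ can be corrected wherever the word has a state of size $r$. The two lifts of $L$ show that $2\delta\in\Delta_1$, and that $2\delta\in\Delta_2$ if $p=2$.

Let $U^+$ arise from $U$ by adding vertices $l,r$ and all edges $la_i$ and $b_jr$. Give $la_i$ the length of a thin word from $\{1\}$ to $\{i\}$, and give $b_jr$ the length of one from $\{j\}$ to $\{1\}$. Every through path smaller than $M$ then extends to an $l$–$r$-path with length in $\Delta_1$.

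**Lemma 17.** *If $p=2$, then $U$ has no four disjoint paths from $\{u,v,y,y'\}$ to $A\cup B$.*

*Proof.* Suppose it has. Join the two paths ending in $A$ by an edge of the $K_4$, and do the same for those ending in $B$. This gives an $a_1$–$a_2$-path and a $b_1$–$b_2$-path, which we lift separately.

One of the matchings $\{uy,vy'\}$, $\{uy',vy\}$ turns the four paths into a full linkage $F$. All three perfect matchings of the $K_4$ have length $s+s'$ modulo $2\delta$. So the two paths have total length $\ell(F)$ modulo $2\delta$.

Take the $b_1$–$b_2$-path, then $m-1$ copies of $F$, then $m$ copies of $L$, and then the $a_1$–$a_2$-path. This is a cycle in some $X^n-Y$ whose length is a multiple of $2\delta$. Choosing the lifts of $L$ suitably makes it a zero cycle, a contradiction. ∎

### 6.2 Ports

Let $P$ be a subpath of $M$ containing $uv$; unless stated otherwise it is a whole path of $M$. A hub is *free* if it is not on $M$, and *foreign* if it is on $M$ but not on $P$.

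The *hull* is the smallest subpath of $P$ containing $u$, $v$ and the hubs on $P$. Let $K$ be the union of the hull and the $K_4$, without the edge $uv$. For a hub $h$ on $P$, its *arc* runs along $P$ from $h$ towards $uv$, up to the next vertex of the $K_4$. The *obstacle* of $h$ is the set of inner vertices of its arc. For a hub not on $P$, the obstacle is $\{h\}$. The two obstacles are disjoint, and contain neither end of the hull.

A *frame* is a subgraph $D\supseteq K$ of $U^+$ with two vertices $l,r$ and a subgroup $\Delta\ni2\delta$ such that:

- $D$ has a simple $l$–$r$-path through $yy'$ that avoids $u$ and $v$;
- all simple $l$–$r$-paths in $D-uv$ have congruent lengths modulo $\Delta$.

We disregard the added edges of $U^+$ when calling a path simple. The ends of two disjoint $\{l,r\}$–$K$-paths in $D$ form a *port pair*. A port pair exists, by the first condition. Moreover, if some $\{l,r\}$–$K$-path ends in $z$, then $z$ belongs to a port pair. Indeed, follow that path from $z$ until it first meets the paths of a given port pair.

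For $M$ of rank at most $1$ we only use port pairs obtained in this way from subpaths of $M$ and $L$, so all paths that arise are simple. For rank $2$, our frames will satisfy the second condition for all paths. In either case:

> If $\{x,x'\}$ is a port pair, all $x$–$x'$-paths in $K$ have congruent lengths modulo $\Delta$.

**Lemma 18.** *Suppose a hub $h$ is not foreign and some port pair $\{x,x'\}$ avoids its obstacle. Then $P$ can be rerouted within $K$ so as to avoid $uv$, using no new vertex other than $h$ and changing the length by an element of $\Delta$.*

*Proof.* Let $h$ lie on $P$, say on the side of $v$, and let $h'$ be the other end of its arc. Deleting the obstacle from $K$ leaves a $2$-connected graph, which has an $x$–$x'$-path through the edge $hh'$ of the $K_4$. Replacing that edge by the arc shows that the two have congruent lengths.

If $h'=v$, replace $uv$ and the arc by $uh$. Otherwise $h'$ is the other hub. Then go from $u$ to $h'$, back along $P$ to $v$, and from $v$ to $h$.

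Now let $h$ be free, and let $h'$ be the other hub. The graph $K-h$ consists of $uh'$ and $vh'$, and possibly an arc parallel to one of them. So it has an $x$–$x'$-path using one of these two edges. Diverting that edge through $h$ adds $\ell(uhv)$ modulo $2\delta$. Hence $\ell(uhv)\in\Delta$, and we replace $uv$ by $uhv$. ∎

### 6.3 At most one pin

**Lemma 19.** *If $M$ has rank at most $1$, it is reducible.*

*Proof.* We find a frame in which the following holds, where the paths of $M$ are extended to $l$ or $r$ if these are the added vertices of $U^+$.

> $(*)$ If no hub is foreign, a subpath of $M$ in $D$ joins $\{l,r\}$ to an end of the hull. Otherwise, two disjoint subpaths of $M$ in $D$ join $l$ and $r$ to $K$, each ending in an end of the hull or a foreign hub. If both hubs are foreign, a subpath $Q$ of $M$ in $D$ joins them and is internally disjoint from $P$ and from these two paths.

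*Suppose that a state of $M$ has size $1$.* Take $D=U^+$ and $\Delta=\Delta_1$. This is a frame, since simple through paths avoiding $uv$ are cheap. The letter has at most two paths, each with an end in $A\cup B$. If there are two, one of them has an end in $A$ and the other an end in $B$. So $(*)$ holds.

*Suppose that neither state has size $1$.* Then $M$ has no pin, $p=2$, and one state has size $2$. By Lemma 17 and Menger's theorem, a set $Z$ of at most three vertices separates the $K_4$ from $A\cup B$ in $U$. Let $D_0$ consist of $Z$, the $K_4$, and the components of $U-Z$ that meet the $K_4$, with their edges to $Z$.

The maximal subpath $\Pi$ of $L$ in $D_0$ through $yy'$ has distinct ends $l,r\in Z$. The rest of $L$ meets $D_0$ in at most one vertex, the third vertex $t$ of $Z$. If it does, put $D=D_0-t$; otherwise put $D=D_0$. No vertex of the $K_4$ has been deleted. Any $l$–$r$-path in $D$ can replace $\Pi$ in $L$, so we obtain a frame with $\Delta=\Delta_2$.

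Similarly, $M\cap D_0$ consists of a path $\Psi$ through $uv$ with both ends in $Z$, and possibly one further vertex of $Z$. Let $P$ be the component of $\Psi\cap D$ containing $uv$. There are three possibilities.

- An inner vertex of $\Psi$ was deleted. Then $\Psi\cap D$ consists of two paths, one ending in $l$ and one in $r$.
- The path $P$ has ends $l$ and $r$. Then at most one hub is foreign.
- Otherwise $P$ has one end in $\{l,r\}$, and the other of these two vertices is the only possible foreign hub.

In each case $(*)$ holds.

We now use $(*)$. If no hub is foreign, an end of the hull belongs to a port pair. The other vertex of this pair lies in at most one obstacle, so Lemma 18 applies. If exactly one hub is foreign, $(*)$ gives a port pair that avoids the obstacle of the other hub, and Lemma 18 applies again.

If both hubs are foreign, then $K=K_4-uv$. The two paths in $(*)$ extend to an $l$–$r$-path through $yy'$, and $Q$ can replace this edge. Hence $\ell(Q)\equiv s+s'+\delta\pmod\Delta$. Remove $uv$ and $Q$ from $M$. By switching, inserting one of $\{uy,vy'\}$, $\{uy',vy\}$ restores a single cycle.

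In all cases we obtain a cheap letter with the same ends as $M$, and hence the same rank. The error in length lies in $\Delta$, and Lemma 16 corrects it. ∎

### 6.4 Two pins

**Lemma 20.** *If $M$ has rank $2$, it is reducible.*

*Proof.* Let $P^*$ be the path of $M$ between the pins $\alpha$ and $\beta$. All letters of rank at most $1$ are smaller than $M$. In particular, the definitions of $\Delta_1$ and $\Delta_2$ now involve all through paths and all full linkages.

**Case 1: $M=P^*$.** As $M$ is not light, it meets a strand $R$ from $\mathcal L$, say from $a$ to $b$. Let $z,z'$ be the first and last vertex of $R$ on $P^*$, and name the pins so that $\alpha,z,z',\beta$ occur in this order.

Replace $M$ by the letter $\alpha P^*z'Rb$, a thin word, and the letter $aRzP^*\beta$. The two letters exceed $M$ in length by the length of the through path $aRzP^*z'Rb$. By Lemma 16, the thin word can be chosen to cancel this.

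**Case 2: $M$ has two through paths $F_1,F_2$, and some $F_1$–$F_2$-path $R$ meets $P^*$.** We may assume that $R\cap P^*$ is a subpath, which $R$ traverses in the direction from $\alpha$ to $\beta$. Let $E_1$ be the $F_1$–$\beta$-path and $E_2$ the $\alpha$–$F_2$-path in $R\cup P^*$ that contain this subpath. Then $\ell(E_1)+\ell(E_2)=\ell(P^*)+\ell(R)$.

Let $F_i$ run from $l_i\in A$ to $r_i\in B$. With both strands initially occupied, we obtain the following spreads.

| Order of ears | Pairs joined |
|---|---|
| $E_1,R,E_2$ | $l_1\beta,\ l_2r_1,\ \alpha r_2$ |
| $E_1,E_2,R$ | $l_1\beta,\ l_2\alpha,\ r_1r_2$ |
| $E_2,R,E_1$ | $\beta r_1,\ l_1r_2,\ l_2\alpha$ |
| $R,E_1,E_2$ | $\beta r_1,\ l_1l_2,\ \alpha r_2$ |

One of these keeps a single cycle. To see this, first switch the pairs $\alpha\beta$ and $l_1r_1$, and then switch the new pair containing $\alpha$ with $l_2r_2$.

Each spread has letters of rank at most $1$, a state of size $1$, and length $\ell(M)+2\ell(R)$. The spread of $R,R$ with only $F_1$ occupied is a thin word of length $\ell(F_1)+2\ell(R)$. Comparing it with $F_1$ shows that $2\ell(R)\in\Delta_1$, so the error can be corrected.

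In the remaining cases we use the following replacement. Suppose we have a path from $A$ to one pin and a path from the other pin to $B$, and that such paths are available for both assignments of the pins. Let them replace $P^*$ and a through path $F_1$, in two separate letters of rank $1$. If there is a second through path $F_2$, the new paths will avoid it and use the ends of $F_1$. We then include $F_2$ in both letters and put $2m-1$ copies of $F_1\cup F_2$ between them, so that $F_2$ counts only once. By switching, one assignment of the pins gives a single cycle. It only remains to check the length.

**Case 3: the lane lies on a through path $F_1$.** Suppose a hub $h$ lies on $P^*$. Follow $F_1$ from $A$ to the lane, go to $h$, and continue along $P^*$ to one pin. From the other pin, follow $P^*$ to $h$, go to the other end of the lane, and follow $F_1$ to $B$.

The error is $\ell(uhv)$. It lies in $\Delta_1$, as it is the difference between two through paths with the same ends. There is a state of size $1$ before or between the two new letters, so we can correct it.

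Suppose no hub lies on $P^*$. By Lemma 17, the hubs do not both lie on a second through path. So some hub is free or lies on $F_1$, and we can reroute $F_1$ through it to avoid $uv$. The new letter is cheap. The error lies in $\Delta_1$ if there is one through path, and in $\Delta_2$ if there are two.

**Case 4: $P=P^*$.** If $F_1$ is the only through path, use the frame $U^+$ with $\Delta_1$, and extend $F_1$ to $l$ and $r$. A new path may then use a different vertex of $A$ or $B$ than $F_1$ does. We insert a thin word to account for this; its length is, modulo $\Delta_1$, exactly the difference between the added edges.

If there are two through paths, follow $L$ from $yy'$ in both directions until it first meets $F_1\cup F_2$. The lift of $yy'$ meets $P$. As Case 2 does not apply, both directions end on the same path, say $F_1$. Use the frame $U-F_2$ with $\Delta_2$, where $l,r$ are the ends of $F_1$.

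If Lemma 18 applies, we are done as before. So assume it does not. We claim that there is a port pair with $x$ in the obstacle of $y$ and $x'$ in the obstacle of $y'$, whose two paths avoid $P$ outside the hull.

- If no hub is foreign, every port pair meets both obstacles. If one of its paths met $P$ outside the hull, an end of the hull would belong to a port pair, which is impossible.
- If exactly one hub $h$ is foreign, it lies on $F_1$ and so belongs to a port pair. The other vertex of that pair lies in the other obstacle. Suppose one of its paths meets $P$ outside the hull. Then an end $z$ of the hull is joined to $\{l,r\}$ outside $K$. Following this connection until it first meets $F_1$ shows that $\{z,h\}$ is a port pair, and Lemma 18 would apply.
- If both hubs are foreign, take the two end parts of $F_1$.

This proves the claim. Let $z,z'$ be the ends of the hull on the sides of $u$ and $v$. The table lists all positions of the hubs, up to exchanging $y$ with $y'$ and $u$ with $v$. The symbol $\sim$ denotes movement along an arc, and juxtaposition denotes an edge of the $K_4$.

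| Hubs on $P$ | From $x$ to a hull end | From the other hull end to $x'$ | An $x$–$x'$-path |
|---|---|---|---|
| none | $yv$ | $uy'$ | $yy'$ |
| | $yu$ | $vy'$ | $yy'$ |
| only $y$, beyond $v$ | $x\sim y$ | $uy\sim vy'$ | $x\sim yy'$ |
| | $x\sim yu$ | $y\sim vy'$ | $x\sim yy'$ |
| $y$ beyond $v$, $y'$ beyond $u$ | $x\sim vy'\sim uy$ | $y'v\sim yu\sim x'$ | $x\sim vyy'u\sim x'$ |
| | $x\sim yu\sim y'$ | $y\sim vy'\sim x'$ | $x\sim yy'\sim x'$ |
| $y$, then $y'$, beyond $v$ | $x\sim y\sim y'$ | $uy\sim vy'\sim x'$ | $x\sim yy'\sim x'$ |
| | $x\sim vy\sim y'u$ | $y'v\sim y\sim x'$ | $x\sim vy'y\sim x'$ |

For each position, the first row joins $x$ to $z'$ and $z$ to $x'$, and the second joins $x$ to $z$ and $z'$ to $x'$. In every row, the first two paths have total length equal, modulo $2\delta$, to the length of the hull plus that of the third path.

Extend the first two paths by the port paths and by the parts of $P$ outside the hull. We obtain a path from $l$ to one pin and a path from the other pin to $r$, for both assignments of the pins. Their total length is, modulo $2\delta$, that of $P$ plus that of an $l$–$r$-path in the frame. Hence it is congruent to $\ell(P)+\ell(F_1)$ modulo $\Delta$, and Lemma 16 corrects the error. ∎

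Lemmas 14, 15, 19 and 20 prove Lemma 13. This completes the proof of Lemma 10, and with it that of Theorem 3.

## 7 Size of the hitting set

Our bound on $f(m,k)$ comes from repeated applications of Ramsey's theorem and is enormous. The usual construction, as in [3], gives a lower bound of $\Omega(k\log k)$ for fixed $m$. A cubic graph on $n$ vertices with girth $\Omega(\log n)$ and treewidth $\Omega(n)$ has only $O(n/\log n)$ edge-disjoint cycles. By Theorem 1, however, $\Omega(n)$ edges must be deleted to destroy all its zero cycles. We do not know whether $f(m,k)$ can be polynomial in $k$.

The residue $0$ enters the proof through Theorem 1 and through Lemmas 5 and 17, which produce zero cycles inside a corridor. Our argument therefore does not settle the companion problem in [4], on cycles whose length is not divisible by an odd number $m$.
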